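# Exact Local Whittle Estimation of Fractionally Integrated Processes Over Wide Parameter Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact local Whittle estimator of the memory parameter $d_0$ is known to be consistent when its criterion function is minimised over an interval of width at most $9/2$. Shimotsu and Phillips (2005) left open whether this restriction can be lifted. We lift it, and find the restriction that should replace it. With $m$ Fourier frequencies, the estimator is consistent over any interval of width $o(m)$, under assumptions weaker than the original ones. For linear processes with independent innovations the threshold is sharp. No upper endpoint is needed, and consistency holds if the lower endpoint exceeds $d_0-2\pi(1-\epsilon)m$, whereas the estimator diverges if it is below $d_0-2\pi(1+\epsilon)m$. The $N(0,1/4)$ limit is preserved in the consistent cases. We also show that an unknown mean and polynomial trend can be estimated jointly with the memory parameter, over any fixed interval and for every real $d_0$, with no change in the asymptotic distribution.

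*Keywords*: Long memory, nonstationarity, semiparametric estimation, exact local Whittle, non-uniform convergence, polynomial trend.

*MSC2010 subject classifications*: Primary 62M10, 62M15; Secondary 62G20
*JEL classifications*: C14, C22

## 1 Introduction

Let $\{y_t\}$ be the fractionally integrated process generated by

$$(1-L)^{d_0}y_t=u_t\,1\{t\ge1\},\qquad y_t=0\ \text{ for } t\le0, \tag{1}$$

where $L$ is the lag operator, $d_0$ is any real number, and $\{u_t\}$ is a stationary process whose short run dynamics are left unspecified. The local Whittle estimator of $d_0$ has a $N(0,1/4)$ limit in the stationary range (Robinson, 1995), but is inconsistent for $d_0>1$ (Phillips and Shimotsu, 2004). Tapering extends its range at the price of a larger variance (Velasco, 1999). The extended estimator of Abadir, Distaso and Giraitis (2007) retains the variance for processes built by cumulating a stationary series, away from half-integer values of $d_0$.

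The exact local Whittle (ELW) estimator of Shimotsu and Phillips (2005) was designed to treat all values of $d_0$ alike. They obtain consistency and the $N(0,1/4)$ limit, provided that the optimisation interval has width at most $9/2$. Following their Theorem 2.1 they explain that they were unable to control the additional terms that arise on wider intervals, although their simulations use $[-6,6]$. The recent survey by Blevins (2026, Section 2.4) records the restriction as still in force.

A second difficulty concerns deterministic terms. The two-step procedure of Shimotsu (2010) covers $d_0\in(-1/2,2)$ when the mean is unknown, and $d_0\in(-1/2,7/4)$ when there is a polynomial trend. Minimising the criterion over the mean and $d$ together is suggested in Remark 2 of Shimotsu and Phillips (2005), and we know of no limit theory for it. For parametric models, intervals of arbitrary fixed width are covered by Hualde and Robinson (2011), and trends by Hualde and Nielsen (2020).

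We approach both problems through the treatment of mis-specified fractional models in Martin, Nadarajah and Poskitt (2018), which builds on Robinson (1995) and Hualde and Robinson (2011). There a wrong value of $d$ is viewed as leaving behind a fractional process of order $d_0-d$, and the parameter space is divided according to this deviation. Where the frequency domain criterion has no finite limit, a lower bound is enough. The conclusions are then carried to the time domain by isolating the term caused by truncating the fractional filter. The ELW criterion applies frequency domain weights to time domain residuals, so the same plan is natural. The obstacle is that the truncation term is no longer negligible. We show that it lies, up to a small error, in a subspace of low dimension, and we remove it by projection.

Our first result is that the ELW estimator based on $m$ frequencies is consistent over any interval of width $o(m)$. This includes every fixed interval and answers the question of Shimotsu and Phillips.

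Secondly, we determine how far the interval can be extended. The criterion is unbounded below on the real line, so some restriction is necessary. For linear processes with independent innovations, only the lower endpoint matters, and its critical distance from $d_0$ is $2\pi m$ to first order.

Thirdly, we obtain the $N(0,1/4)$ limit over these wide parameter spaces. Fourthly, we establish the same limit for the joint estimator in the presence of a polynomial trend, for every real $d_0$.

Section 2 introduces the criterion and establishes consistency, and Section 3 locates the threshold. Section 4 gives the asymptotic distribution, Section 5 deals with trends, and Section 6 discusses what remains open. All proofs are in Appendix A.

## 2 Estimation Over a Wide Parameter Space

### 2.1 The criterion function

Let $\pi_k(b)$ be the coefficient of $v^k$ in $(1-v)^b$, and let $T_b$ be the $n\times n$ lower triangular Toeplitz matrix with entries $\pi_{t-s}(b)$. Then $T_aT_b=T_{a+b}$, and the sample $y=(y_1,\dots,y_n)^\top$ satisfies $y=T_{-d_0}u$. For $j=1,\dots,m$, where $m<n/2$, set

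$$\lambda_j=\frac{2\pi j}{n},\qquad z_j=e^{i\lambda_j},\qquad (Fx)_j=\frac1{\sqrt{2\pi n}}\sum_{t=1}^nx_tz_j^t,\qquad \bar\lambda=(\lambda_1\cdots\lambda_m)^{1/m}.$$

The ELW estimator $\widehat d$ minimises

$$R(d;y)=\log\left(m^{-1}\|FT_dy\|^2\right)-2d\log\bar\lambda \tag{2}$$

over a non-random interval $\mathbb D_n=\{d\in\mathbb R:\Delta_{1n}\le d\le\Delta_{2n}\}$ that contains $d_0$. Here $\Delta_{1n}$ is finite and $\Delta_{2n}=\infty$ is allowed. Since $\|FT_dy\|^2$ is a polynomial in $d$, we have $R(d;y)\to\pm\infty$ as $d\to\pm\infty$, provided that $\bar\lambda<1$ and the polynomial is not identically zero. A minimiser over $\mathbb D_n$ then exists, but a minimiser over $\mathbb R$ does not.

Write $w=Fu$. We assume the following.

(A.1) The process $\{u_t\}$ is covariance stationary with mean zero, and has a spectral density $f$ that is bounded in a neighbourhood of the origin.

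(A.2) As $n\to\infty$, $1/m+m/n\to0$. There is a $G_0>0$ such that $m^{-1}\sum_{j\le xm}|w_j|^2\to_p xG_0$ for every $x\in(0,1]$.

These hold under Assumptions 1–3 of Shimotsu and Phillips (2005) whenever $1/m+m/n\to0$. Those assumptions require that $f(\lambda)\to G_0$ and $(\log f)'(\lambda)=O(1/\lambda)$ as $\lambda\downarrow0$, and that $u_t$ be linear in conditionally homoscedastic martingale differences dominated in distribution by a square integrable variable. The law of large numbers is proved in Robinson (1995, pages 1636–1638), applied with bandwidth $\lfloor xm\rfloor$. Conditions of this general form are used for nonlinear processes by Dalla, Giraitis and Hidalgo (2006).

Put $\theta=d-d_0$ and

$$W(\theta)=\bar\lambda^{-\theta}FT_\theta u,\qquad S(\theta)=m^{-1}\|W(\theta)\|^2 .$$

Then $R(d;y)=\log S(\theta)-2d_0\log\bar\lambda$, so $\widehat d-d_0$ minimises $S$. Also $S(0)\to_pG_0$.

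Products and powers of vectors in $\mathbb C^m$ are taken coordinatewise, using principal branches. Set $\zeta_j=(1-z_j)/\bar\lambda$. By Stirling's formula $\bar\lambda\sim2\pi m/(en)$, and $\operatorname{Re}\zeta_j>0$. Hence, uniformly in $j\le m$ and $s\ge0$,

$$\zeta_j=-ie\,(j/m)\{1+o(1)\},\qquad |s+\zeta_j|\ge c\,(s+j/m). \tag{3}$$

The letters $c$ and $C$ denote positive constants independent of $n$, and inequalities are asserted for $n$ large.

### 2.2 Convergence properties

If $W(\theta)$ were equal to $\zeta^\theta w$, the natural limit of $S(\theta)/G_0$ would be

$$Q(\theta)=\int_0^1(ex)^{2\theta}dx=\begin{cases}e^{2\theta}/(1+2\theta),&\theta>-1/2,\\ \infty,&\theta\le-1/2.\end{cases}$$

This function equals one at $\theta=0$ and exceeds one elsewhere. The first lemma describes the difference $W(\theta)-\zeta^\theta w$ exactly. For $x\in\mathbb R^n$ define

$$W^x(\theta)=\bar\lambda^{-\theta}FT_\theta x,\qquad V^x(s)=\frac1{\sqrt{2\pi n}}\sum_{t=1}^n(1+\bar\lambda s)^{t-n-1}x_t,$$

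and write $V=V^u$. Let $\mathcal L_k$ be the complex linear span of the vectors $z\zeta^l$, $l\in\mathbb Z$, $|l|\le k$.

**Lemma 1** *(a) For every real $\theta$ and integer $k$, $\ \zeta^{-k}W^x(\theta+k)-W^x(\theta)\in\mathcal L_{|k|}$.*

*(b) For complex $\theta$ with $|\operatorname{Re}\theta|<1$,*

$$W_j^x(\theta)=\zeta_j^\theta(Fx)_j+z_j\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^\theta V^x(s)}{s+\zeta_j}\,ds. \tag{4}$$

*If $x_2=\dots=x_n=0$, then (4) holds for $-1<\operatorname{Re}\theta<n$.*

Part (a) iterates Lemma 5.1(b) of Shimotsu and Phillips (2005). Part (b) is a resolvent form of the decomposition due to Phillips (1999). Its advantage is that the random factor $V$ depends on neither $\theta$ nor $j$.

For fixed $0<\alpha<\beta\le1$, let $J=J(\alpha,\beta)=\{j:\alpha m<j\le\beta m\}$, and let $\|\cdot\|_J$ be the Euclidean norm of the coordinates in $J$.

**Lemma 2** *Suppose that Assumptions A.1 and A.2 hold.*

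*(a) $E|\sum_jv_jw_j|^2\le C\|v\|^2$ for all $v\in\mathbb C^m$.*

*(b) $EV(s)^2\le C/(ms)$ for all $s>0$.*

*(c) Uniformly for $\phi$ in a compact subset of $C[\alpha,\beta]$,*

$$\frac1m\sum_{j\in J}\phi(j/m)|w_j|^2\to_pG_0\int_\alpha^\beta\phi(x)\,dx,\qquad\frac1m\sum_{j\in J}\phi(j/m)w_j\to_p0 .$$

*This remains true if the weights are perturbed by terms that are uniformly $o(1)$.*

We now divide the values of $\theta$ into three subsets, using a large integer $K$ and a sequence $k_n=o(m)$:

1. $|\theta|\le K$, where $S$ is bounded below by a truncated version of $G_0Q$;
2. $K<|\theta|\le k_n$, where $S$ is bounded below by a geometrically growing function of $|\theta|$;
3. $|\theta|>k_n$, which is the subject of Section 3.

A single lemma deals with the first two. The restriction to a band of frequencies is taken from Shimotsu and Phillips (2005). Its proof by projection replaces their term-by-term analysis.

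**Lemma 3** *Suppose that Assumptions A.1 and A.2 hold. Fix $K$ and $J=J(\alpha,\beta)$, and let $k_n=o(m)$. Then, uniformly over integers $|k|\le k_n$ and real $|\vartheta|\le K$,*

$$m^{-1}\|\zeta^{-k}W(k+\vartheta)\|_J^2\ge G_0\int_\alpha^\beta(ex)^{2\vartheta}dx-o_p(1).$$

**Proposition 1** *Suppose that Assumptions A.1 and A.2 hold. For every $\delta>0$ and $k_n=o(m)$ there is an $\eta>0$ such that, with probability tending to one,*

$$\inf_{\delta\le|\theta|\le k_n}S(\theta)\ge(1+\eta)G_0\qquad\text{and}\qquad\inf_{|\theta|\le k_n}S(\theta)\ge\eta G_0 .$$

Since $S(0)\to_pG_0$, the following theorem is an immediate consequence.

**Theorem 1** *Suppose that $\{y_t\}$ is generated by (1) and that Assumptions A.1 and A.2 hold. If $\Delta_{2n}-\Delta_{1n}=o(m)$, then $\widehat d\to_pd_0$. In particular, $\widehat d$ is consistent over every fixed compact interval containing $d_0$.*

The bandwidth conditions $m(\log m)^{1/2}/n\to0$ and $\log n/m^\gamma\to0$ of Shimotsu and Phillips (2005) are not needed.

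## 3 The Largest Admissible Parameter Space

When $|\theta|$ is comparable with $m$, the space $\mathcal L_{|k|}$ can fill $\mathbb C^m$, and the projection argument is no longer available. For this range we add the following assumption.

(A.3) $u_t=\sum_{j\in\mathbb Z}c_j\varepsilon_{t-j}$, where $\sum c_j^2<\infty$ and the $\varepsilon_t$ are i.i.d. with mean zero and variance one. Moreover, $f^{-\gamma}$ is integrable for some $\gamma>0$, and $\log n=o(m)$.

The innovations may be discrete and need no moments beyond the second. The spectral density may have zeros of finite order away from the origin.

Let $\mathcal R_\ell\subset\mathbb R^n$ be the span of the sequences $\cos(\lambda_jt)$ and $\sin(\lambda_jt)$, $1\le j\le\ell$. For $\kappa,\epsilon\in(0,1)$ put

$$\Theta_n(\kappa,\epsilon)=\{\theta:\ |\theta|\ge\kappa m,\ \ \theta\ge-2\pi(1-\epsilon)m\}.$$

The next lemma shows that on this set the normalised filter expands many low frequency directions exponentially. The lemma after it shows that the data cannot be nearly orthogonal to all of these directions at any value of $\theta$.

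**Lemma 4** *Suppose that $m/n\to0$ and $\log n=o(m)$, and fix $\kappa,\epsilon\in(0,1)$. There is a $c>0$, and a subspace $\mathcal Q\subset\mathcal R_m$ of dimension at least $cm$, such that*

$$\bar\lambda^{-\theta}\|T_\theta^\top q\|\ge e^{cm}\|q\|\qquad\text{for all }q\in\mathcal Q,\ \theta\in\Theta_n(\kappa,\epsilon).$$

**Lemma 5** *Suppose that Assumption A.3 holds, and let $\Sigma=Euu^\top$. The smallest eigenvalue $\sigma_n$ of $\Sigma$ is at least $cn^{-1/\gamma}$. Let $\mathcal Q\subset\mathbb R^n$ be a non-random subspace of dimension at least $cm$, and let $\Pi(\theta)$ be the orthogonal projection onto $\Sigma^{1/2}T_\theta^\top\mathcal Q$. Then*

$$\Pr\Big\{\inf_{\theta\in\mathbb R}\|\Pi(\theta)\Sigma^{-1/2}u\|\ge1\Big\}\to1 .$$

**Theorem 2** *Suppose that $\{y_t\}$ is generated by (1) and that Assumptions A.1–A.3 hold. Fix $\epsilon\in(0,1)$, and let $\Delta_{2n}\in[d_0,\infty]$ be arbitrary.*

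*Case 1: If $d_0-\Delta_{1n}\le2\pi(1-\epsilon)m$, then $\widehat d\to_pd_0$.*

*Case 2: If $d_0-\Delta_{1n}\ge2\pi(1+\epsilon)m$, then $\Pr\{\widehat d<d_0-2\pi(1-\epsilon)m\}\to1$.*

Thus minimising (2) over $[-m,\infty)$ gives an estimator that is consistent for every real $d_0$, without any prior bound on its value.

The constant $2\pi$ arises from a simple balance. Integrating $a$ times inflates a series by about $(en/a)^a$, while the normalisation contributes $\bar\lambda^a\approx\{2\pi m/(en)\}^a$. The product $(2\pi m/a)^a$ falls below one at $a=2\pi m$.

## 4 Asymptotic Distributions

Define

$$Z_n=\frac1{G_0\sqrt m}\sum_{j=1}^m\log(\lambda_j/\bar\lambda)\,|w_j|^2 ,$$

and assume:

(A.4) $m^5/n^4\to0$ and $Z_n\to_DN(0,1)$.

This condition concerns $\{u_t\}$ alone. It is established in the proof of Theorem 2 of Robinson (1995), under his Assumptions A1′–A4′ applied to $\{u_t\}$. These strengthen the linear process conditions above by requiring $f(\lambda)=G_0\{1+O(\lambda^\beta)\}$ for some $\beta\in(0,2]$, a transfer function with derivative $O(1/\lambda)$, constant conditional third and fourth moments, and $m^{1+2\beta}(\log m)^2/n^{2\beta}\to0$. In particular, Assumption A.4 follows from Assumptions 1′–4′ of Shimotsu and Phillips (2005).

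**Lemma 6** *Suppose that Assumptions A.1, A.2 and A.4 hold. For any $\delta_n\to0$, uniformly in $|\theta|\le\delta_n$,*

$$\frac{m\{S(\theta)-S(0)\}}{2G_0}=\{Z_n+o_p(1)\}\sqrt m\,\theta+\{1+o_p(1)\}\,m\theta^2 . \tag{5}$$

**Theorem 3** *Suppose that the conditions of Theorem 1, or of Case 1 of Theorem 2, hold together with Assumption A.4. If $\mathbb D_n$ contains a fixed neighbourhood of $d_0$, then*

$$\sqrt m\,(\widehat d-d_0)=-\tfrac12Z_n+o_p(1)\to_DN(0,\tfrac14).$$

## 5 Estimation With an Unknown Mean and Trend

Let $\mathcal P\subset\mathbb R^n$ consist of the real polynomials in $t$ of degree at most $p$, where $p\ge0$ is fixed. Suppose now that

$$y=\tau_0+T_{-d_0}u,\qquad\tau_0\in\mathcal P\ \text{unknown}. \tag{6}$$

The joint criterion is $\widetilde R(d)=\min_{\tau\in\mathcal P}R(d;y-\tau)$. For each $d$ it is computed by a least squares regression of $FT_dy$ on the real linear space $\mathcal T(d)=FT_d\mathcal P$. It does not depend on $\tau_0$, since

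$$\widetilde R(d)=\log\widetilde S(\theta)-2d_0\log\bar\lambda,\qquad\widetilde S(\theta)=m^{-1}\operatorname{dist}^2\{W(\theta),\mathcal T(d_0+\theta)\}.$$

The dimension of $\mathcal T(d)$ drops at $d=0,1,\dots,p$, because the transform of a constant vanishes. The criterion can therefore be discontinuous. We accordingly let $\widetilde d$ be any point of a fixed compact interval $\mathbb D$ with $\widetilde R(\widetilde d)\le\inf_{\mathbb D}\widetilde R+o_p(1/m)$.

**Lemma 7** *Suppose that Assumptions A.1 and A.2 hold.*

*(a) For fixed $K$ and $\alpha\in(0,1)$, uniformly in $|\theta|\le K$,*

$$\widetilde S(\theta)\ge G_0\int_\alpha^1(ex)^{2\theta}dx-o_p(1).$$

*(b) There is a $\delta>0$, and a continuously differentiable random function $D$ on $[-\delta,\delta]$, such that $\widetilde S(\theta)\ge S(\theta)-D(\theta)/m$, with equality for $\theta\ne0$, and $\sup|D'|=o_p(\sqrt m)$.*

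**Theorem 4** *Suppose that $y$ is generated by (6), with $d_0$ any real number, and that Assumptions A.1 and A.2 hold. Let $\mathbb D$ be any compact interval containing $d_0$. Then $\widetilde d\to_pd_0$. If in addition Assumption A.4 holds and $d_0$ is interior to $\mathbb D$, then*

$$\sqrt m\,(\widetilde d-d_0)=-\tfrac12Z_n+o_p(1)\to_DN(0,\tfrac14).$$

The joint estimator is thus asymptotically equivalent to the ELW estimator that knows the trend. No integer or half-integer values of $d_0$ are excluded, and no preliminary estimator is required.

## 6 Discussion

The width $9/2$ is not a property of the ELW estimator. The standard assumptions support any width that is small relative to the bandwidth. With independent innovations, the estimator breaks down only when the search extends about $2\pi m$ below the true value. Estimating a polynomial trend jointly with $d_0$ has no first order cost.

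Several questions remain. First, Theorem 2 does not describe the estimator when $d_0-\Delta_{1n}=2\pi m+o(m)$. Second, independence of the innovations is used only in Lemma 5, and a martingale version of that lemma would extend the threshold to the original setting of Shimotsu and Phillips. Third, Theorem 4 is proved for fixed intervals, and we have not located the threshold for the joint estimator. Finally, our results concern the truncated process (1). Processes with an infinite past would require a separate treatment of the initial conditions.

## A Proofs

### A.1 Proof of Lemmas 1, 2 and 3

#### A.1.1 Proof of Lemma 1

Let $A=T_1/\bar\lambda$. Since $z_j^n=1$, summation by parts gives

$$FAx=\zeta Fx+(2\pi n)^{-1/2}\bar\lambda^{-1}x_n\,z. \tag{7}$$

Hence $W^x(\theta+1)-\zeta W^x(\theta)$ is a scalar multiple of $z$, and (a) follows by telescoping.

The last coordinate of $(s+A)^{-1}x$ is $\bar\lambda\sum_t(1+\bar\lambda s)^{t-n-1}x_t$. Applying (7) to this vector and rearranging yields

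$$F(s+A)^{-1}x=\frac{Fx-V^x(s)\,z}{s+\zeta}. \tag{8}$$

For $-1<\theta<0$ and $\operatorname{Re}v>0$,

$$v^\theta=-\frac{\sin\pi\theta}{\pi}\int_0^\infty\frac{s^\theta}{s+v}\,ds .$$

The matrix $A$ is $\bar\lambda^{-1}I$ plus a nilpotent matrix. Comparing Taylor coefficients at $v=1/\bar\lambda$ shows that the formula also holds with $A$ in place of $v$ and $\bar\lambda^{-\theta}T_\theta$ on the left (cf. Balakrishnan, 1960). Integrating (8) now gives (4) for $-1<\theta<0$.

The function $V^x$ is bounded and is $O(s^{-1})$ at infinity. It is $O(s^{-n})$ if $x_2=\dots=x_n=0$. Both sides of (4) are therefore holomorphic in the stated strips, and the identity extends to them. ∎

#### A.1.2 Proof of Lemma 2

Let $f$ be bounded on $[-\lambda_*,\lambda_*]$. Splitting the spectral integral and using Parseval's identity,

$$E\Big|\sum_ta_tu_t\Big|^2\le C\|a\|^2+C\sup_{\lambda_*\le|\lambda|\le\pi}\Big|\sum_ta_te^{it\lambda}\Big|^2 .$$

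For (a), take $a_t=(2\pi n)^{-1/2}\sum_jv_jz_j^t$, so that $\|a\|^2=\|v\|^2/2\pi$. Once $\lambda_m\le\lambda_*/2$, the sums $\sum_te^{it(\lambda+\lambda_j)}$ are bounded over the range of the supremum. The second term is then at most $Cm\|v\|^2/n$.

For (b), take $a_t=x^{n+1-t}$ with $x=(1+\bar\lambda s)^{-1}$. Both terms are at most $Cx/(1-x)=C/(\bar\lambda s)$. Divide by $2\pi n$ and use $n\bar\lambda\asymp m$.

In (c), the first limit holds for step functions by Assumption A.2. The second holds for each fixed $\phi$ by (a). Both sums are linear functionals of the weights whose norms, relative to the supremum norm, are $O_p(1)$. Approximation by a finite net completes the proof. ∎

#### A.1.3 Proof of Lemma 3

All vectors are restricted to $J$, where $c\le|\zeta_j|\le C$. First let $|\vartheta|\le1/2$. In (4) write

$$\frac1{s+\zeta}=\frac1\zeta-\frac{s}{\zeta(s+\zeta)}\quad(s\le1),\qquad\frac1{s+\zeta}=\frac1s-\frac{\zeta}{s(s+\zeta)}\quad(s>1).$$

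The leading terms contribute multiples of $z\zeta^{-1}$ and $z$. By (3), the other terms contribute at most

$$C\int_0^\infty\min(s^{1/2},s^{-3/2})\,|V(s)|\,ds$$

to each coordinate. This bound does not depend on $\vartheta$ or $j$, and its expectation is $O(m^{-1/2})$ by Lemma 2(b). So $W(\vartheta)-\zeta^\vartheta w$ is within distance $O_p(1)$ of $\mathcal L_1$, uniformly in $|\vartheta|\le1/2$.

For $|\vartheta|\le K$, write $\vartheta=k'+\vartheta'$ with $k'$ an integer, $|k'|\le K$ and $|\vartheta'|\le1/2$. By Lemma 1(a),

$$\zeta^{-k}W(k+\vartheta)\in\zeta^{k'}\{W(\vartheta')+\mathcal L_{|k|+K}\}.$$

Consequently

$$\zeta^{-k}W(k+\vartheta)=\zeta^\vartheta w+\ell+\rho,\qquad\ell\in\mathcal L_{|k|+2K+1},\qquad\sup_{k,\vartheta}\|\rho\|_J=O_p(1). \tag{9}$$

Let $P$ be the orthogonal projection onto $\mathcal L_{k_n+2K+1}$, a non-random space of dimension $o(m)$. Then

$$\|\zeta^{-k}W(k+\vartheta)\|_J\ge\|(I-P)\zeta^\vartheta w\|_J-O_p(1).$$

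Applying Lemma 2(a) to an orthonormal basis of the range of $P$ gives $E\|P(vw)\|_J^2=o(m)$, uniformly over vectors $v$ with bounded coordinates. Therefore

$$\sup_{|\vartheta|\le K}\|P\zeta^\vartheta w\|_J\le\|Pw\|_J+\int_{-K}^K\|P\{(\log\zeta)\zeta^\vartheta w\}\|_J\,d\vartheta=o_p(\sqrt m).$$

Finally, (3) and Lemma 2(c) show that $m^{-1}\|\zeta^\vartheta w\|_J^2\to_pG_0\int_\alpha^\beta(ex)^{2\vartheta}dx$ uniformly in $|\vartheta|\le K$. ∎

### A.2 Proof of Proposition 1

Let $K<|\theta|\le k_n$, and write $\theta=k+\vartheta$ with $k$ an integer and $|\vartheta|\le1/2$. Then $|k|\ge K$. If $k>0$, use the band $J(1/2,1)$, on which $|\zeta_j|\ge4/3$ because $e/2>4/3$. If $k<0$, use $J(1/8,1/4)$, on which $|\zeta_j|\le3/4$ because $e/4<3/4$. In both cases $|\zeta_j^k|\ge(4/3)^{|k|}$ on the band, and Lemma 3 gives

$$S(\theta)\ge(4/3)^{2|k|}\{c_0G_0-o_p(1)\}$$

uniformly, with $c_0>0$ an absolute constant. Fix $K$ so that $(4/3)^{2K}c_0\ge3$. Then $S\ge2G_0$ on this range with probability tending to one.

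For $|\theta|\le K$, Lemma 3 with $k=0$ gives, uniformly,

$$S(\theta)\ge G_0\int_\alpha^1(ex)^{2\theta}dx-o_p(1).$$

The integral is bounded away from zero, which gives the second assertion. The sets $\{\theta:\int_\alpha^1(ex)^{2\theta}dx>1\}$ are open and increase as $\alpha\downarrow0$. They cover the compact set $\{\delta\le|\theta|\le K\}$, because $Q>1$ there. A single $\alpha$ therefore suffices, and the first assertion follows. ∎

### A.3 Proof of Lemmas 4 and 5

#### A.3.1 Proof of Lemma 4

Let $T_b^{(N)}$ denote the $N\times N$ version of $T_b$. For $a>0$ the coefficients $\pi_k(-a)$ are positive. Taking $v=N/(N+a)$,

$$\|T_{-a}^{(N)}\|\le\sum_{k<N}\pi_k(-a)\le v^{-N}(1-v)^{-a}\le\{e(1+N/a)\}^a. \tag{10}$$

*Choice of $\mathcal Q$.* Fix a small $\eta>0$, to be chosen in terms of $\kappa$ and $\epsilon$. Put $N=\lceil\eta n\rceil$ and $\ell=\lceil\eta m\rceil$. Let $H$ be the projection onto the last $N$ coordinates, and $P$ the projection onto $\mathcal R_\ell$. Every diagonal entry of $P$ is $2\ell/n$. On the $2\ell$-dimensional space $\mathcal R_\ell$, the operator $PHP$ therefore has trace at least $2\ell\eta$, and its eigenvalues lie in $[0,1]$. At least $\eta\ell$ of them are $\ge\eta/2$. Let $\mathcal Q$ be the span of the corresponding eigenvectors, so that

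$$\dim\mathcal Q\ge\eta^2m,\qquad\|Hq\|^2\ge(\eta/2)\|q\|^2\quad(q\in\mathcal Q). \tag{11}$$

*The range $\theta\ge\kappa m$.* Since $T_\theta^\top$ is upper triangular, the last $N$ coordinates of $T_\theta^\top q$ are obtained by applying $(T_\theta^{(N)})^\top$ to those of $q$. By (10) and (11),

$$\bar\lambda^{-\theta}\|T_\theta^\top q\|\ge(\eta/2)^{1/2}\{e\bar\lambda(1+N/\theta)\}^{-\theta}\|q\| .$$

The expression in braces is at most $2\pi\eta/\kappa+o(1)$. It is below $1/2$ if $\eta\le\kappa/13$, which gives the required bound.

*The range $\theta=-a$, $\kappa m\le a\le2\pi(1-\epsilon)m$.* Given $q\in\mathcal Q$, let $x=T_a\widetilde q$, where $\widetilde q_t=\pi_{t-1}(-a)q_t$. For $a\ge1$ the coefficients $\pi_k(-a)$ are nondecreasing in $k$, so

$$\langle T_{-a}^\top q,x\rangle=\sum_t\pi_{t-1}(-a)q_t^2\ge(\eta/2)\,\pi_{n-N}(-a)\|q\|^2. \tag{12}$$

Log-convexity of the gamma function gives $\pi_k(-a)\ge k^{a-1}/\Gamma(a)$, and $\Gamma(a)\le(a/e)^a$ for large $a$. Hence

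$$\pi_{n-N}(-a)\ge n^{-1}\{e(n-N)/a\}^a. \tag{13}$$

To bound $x$, write $q_t=\sum_{1\le|j|\le\ell}b_je^{i\lambda_j(t-1)}$, with $\lambda_{-j}=-\lambda_j$. Then $\sum|b_j|\le(2\ell/n)^{1/2}\|q\|\le\|q\|$. The number $x_t$ is the coefficient of $v^{t-1}$ in

$$\sum_jb_j(1-v)^a(1-ve^{i\lambda_j})^{-a}.$$

On the circle $|v|=e^{-\omega}$, $\omega>0$, we have

$$\frac{|1-v|}{|1-ve^{i\lambda_j}|}\le1+\frac{\lambda_\ell}{e^\omega-1}\le1+\frac{\lambda_\ell}\omega .$$

Cauchy's estimate gives $|x_t|\le\|q\|\exp(\omega n+a\lambda_\ell/\omega)$. Take $\omega=(a\lambda_\ell/n)^{1/2}$ and note that $\ell\le2\eta m\le2\eta a/\kappa$. Then

$$\|x\|\le\sqrt n\,\|q\|\exp\{4a(\pi\eta/\kappa)^{1/2}\}.$$

Combining this with (12) and (13),

$$\bar\lambda^a\|T_{-a}^\top q\|\ge\frac{\eta}{2n^{3/2}}\left\{\frac{e\bar\lambda(n-N)}{a}\,e^{-4(\pi\eta/\kappa)^{1/2}}\right\}^a\|q\| .$$

The expression in braces is at least $(1-\eta)(1-\epsilon)^{-1}e^{-4(\pi\eta/\kappa)^{1/2}}-o(1)$. For small $\eta$ this exceeds a constant greater than one. Since $a\ge\kappa m$ and $\log n=o(m)$, the lemma follows. ∎

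#### A.3.2 Proof of Lemma 5

*The smallest eigenvalue.* For a unit vector $v$, the function $|\sum_tv_te^{it\lambda}|^2$ is at most $n$ and has integral $2\pi$. By Markov's inequality, the set $\{f<s\}$ has measure at most $Cs^\gamma$. Choosing $s$ with $Cns^\gamma=\pi$ gives $v^\top\Sigma v\ge\pi s=cn^{-1/\gamma}$.

*A fixed projection.* Let $\xi=\Sigma^{-1/2}u$, and let $\Pi$ be a non-random orthogonal projection of rank $\nu$. We show that

$$\Pr(\|\Pi\xi\|\le2)\le e^2\varrho^{\,\nu}, \tag{14}$$

where $\varrho<1$ depends only on the law of $\varepsilon_0$. The method is that of Rudelson and Vershynin (2015). It uses the inequality of Brascamp and Lieb (1976), in the geometric form due to Ball (1989). If $Y$ is standard normal in $\mathbb R^\nu$, and finitely many unit vectors $v_i$ and weights $p_i>0$ satisfy $\sum p_iv_iv_i^\top=I$, then for measurable $\psi_i\ge0$,

$$E\prod_i\psi_i(\langle Y,v_i\rangle)^{p_i}\le\prod_i\{E\psi_i(Y_1)\}^{p_i}.$$

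The same holds when $\sum p_iv_iv_i^\top\le I$, as we may add further vectors with $\psi_i\equiv1$.

In orthonormal coordinates on the range of $\Pi$, we have $\Pi\xi=\sum_sb_s\varepsilon_s$ with $\sum_sb_sb_s^\top=I_\nu$. Thus $\|b_s\|\le1$ and $\sum_s\|b_s\|^2=\nu$. The characteristic function $\varphi$ of $\varepsilon_0$ satisfies $|\varphi(x)|\le e^{-x^2/4}$ on some interval $|x|\le x_0$. Put

$$\psi(x)=\exp\big(-\tfrac14x^2\,1\{|x|\le x_0\}\big),\qquad\varrho=E\psi(Y_1)<1 .$$

Then $|\varphi(bx)|\le\psi(x)^{b^2}$ for all $x$ and $0<b\le1$. With $Y$ independent of $\xi$, and omitting terms with $b_s=0$,

$$Ee^{-\|\Pi\xi\|^2/2}=Ee^{i\langle Y,\Pi\xi\rangle}\le E\prod_{|s|\le M}\psi\big(\langle Y,b_s\rangle/\|b_s\|\big)^{\|b_s\|^2}\le\varrho^{\sum_{|s|\le M}\|b_s\|^2}.$$

Letting $M\to\infty$ and applying Markov's inequality proves (14).

*Uniformity in $\theta$.* Let $\nu=\dim\mathcal Q$, and let the columns of $B(\theta)$ be the images under $\Sigma^{1/2}T_\theta^\top$ of a basis of $\mathcal Q$. This matrix has full column rank for all real $\theta$, and its entries are polynomials in $\theta$ of degree less than $n$.

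Each entry of $\Pi=B(B^\top B)^{-1}B^\top$ is therefore a ratio of polynomials of degree at most $2n^2$, with values in $[-1,1]$. Unless it is constant, it takes each value at most $2n^2$ times. Its total variation on $\mathbb R$ is thus at most $4n^2$. It follows that the curve $\theta\mapsto\Pi(\theta)$ has length at most $4n^4$ in operator norm. There are then at most $4n^5+1$ points on the curve such that every $\Pi(\theta)$ is within $1/n$ of one of them.

By (14), and because $\nu\ge cm$ and $\log n=o(m)$, we have $\|\Pi\xi\|>2$ at all these points with probability tending to one. Also $\Pr(\|\xi\|>n)\le1/n$, since $E\|\xi\|^2=n$. The triangle inequality completes the proof. ∎

### A.4 Proof of Theorem 2

For real $x$, the projection of $x$ onto $\mathcal R_m$ has squared norm $4\pi\|Fx\|^2$. Take $\mathcal Q$ from Lemma 4 and let $\xi=\Sigma^{-1/2}u$. Given $\theta\in\Theta_n(\kappa,\epsilon)$, choose $q\in\mathcal Q$ with $\Sigma^{1/2}T_\theta^\top q=\Pi(\theta)\xi$. Then

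$$\|\Pi(\theta)\xi\|^2=\langle T_\theta u,q\rangle\le\sqrt{4\pi}\,\bar\lambda^\theta\|W(\theta)\|\,\|q\|,\qquad\|\Pi(\theta)\xi\|\ge\sigma_n^{1/2}\bar\lambda^\theta e^{cm}\|q\| .$$

By Lemma 5, with probability tending to one,

$$\inf_{\theta\in\Theta_n(\kappa,\epsilon)}S(\theta)\ge\frac{\sigma_ne^{2cm}}{4\pi m},$$

and the right side tends to infinity. This holds for every fixed $\kappa$. By a diagonal argument there is a sequence $\kappa_n\to0$ for which $S\ge2G_0$ on $\Theta_n(\kappa_n,\epsilon)$ with probability tending to one.

Now apply Proposition 1 with $k_n=\kappa_nm$. Both of its bounds extend to the whole half-line $\theta\ge-2\pi(1-\epsilon)m$. The first bound, together with $S(0)\to_pG_0$, proves Case 1.

For Case 2, let $a=2\pi(1+\epsilon)m$, so that $d_0-a\in\mathbb D_n$. By (10) and $\|F\|\le1$,

$$S(-a)\le\|u\|^2\{e\bar\lambda(1+n/a)\}^{2a}.$$

The expression in braces tends to $(1+\epsilon)^{-1}$, while $\|u\|^2=O_p(n)$ and $\log n=o(m)$. Hence $S(-a)\to_p0$. By the second bound of Proposition 1, as just extended, the minimiser lies outside the half-line with probability tending to one. ∎

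### A.5 Proof of Lemma 6 and Theorem 3

Write (4) as $W(\theta)=\zeta^\theta w+r(\theta)$. Fix $\delta\in(0,1/4]$. For complex $|\theta|\le\delta$, (3) gives

$$|r_j(\theta)|\le\rho_j:=C\int_0^\infty\frac{(s^\delta+s^{-\delta})|V(s)|}{s+j/m}\,ds .$$

By Minkowski's inequality and Lemma 2(b), $E\rho_j^2\le Cm^{-1}(m/j)^{1+2\delta}$. Summing over $j$ and using Cauchy's estimates,

$$\sup_{|\theta|\le\delta/2}\{\|r(\theta)\|+\|r'(\theta)\|+\|r''(\theta)\|\}=O_p(m^\delta). \tag{15}$$

This uses only Assumptions A.1 and A.2.

*The second derivative.* On $|\theta|\le1/4$ we have $\|\zeta^\theta w\|^2\le C\sum_j(m/j)^{1/2}|w_j|^2=O_p(m)$. The same order holds for the derivatives on $|\theta|\le1/8$. By (15) with $\delta=1/4$, uniformly for real $|\theta|\le1/8$,

$$S''(\theta)=\frac4m\sum_{j=1}^m(\log|\zeta_j|)^2|\zeta_j|^{2\theta}|w_j|^2+O_p(m^{-1/4}).$$

The terms with $j\le\alpha m$ contribute at most $Cm^{-1}\sum_{j\le\alpha m}(m/j)^{1/2}|w_j|^2$, whose mean is at most $C\alpha^{1/2}$. Lemma 2(c) applies to the others. Letting $\alpha\downarrow0$, we find that $S''\to_pG_0Q''$ uniformly on $[-1/8,1/8]$. Here $Q''$ is continuous and $Q''(0)=4$.

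*The first derivative.* From (4),

$$mS'(0)=2\sum_j\log|\zeta_j|\,|w_j|^2+2\operatorname{Re}\int_0^\infty V(s)\sum_j\frac{z_j\bar w_j}{s+\zeta_j}\,ds .$$

Since $\log|\zeta_j|=\log(\lambda_j/\bar\lambda)+O(\lambda_m^2)$, the first term is $2G_0\sqrt mZ_n+O_p(m^3/n^2)$. For the second, note that

$$\sum_j(s+j/m)^{-2}\le C\min(m^2,\ m/s,\ m/s^2).$$

By the Cauchy–Schwarz inequality and Lemma 2(a) and (b), its expected modulus is at most

$$C\int_0^\infty\min(m^{1/2}s^{-1/2},\ s^{-1},\ s^{-3/2})\,ds=O(\log m).$$

Thus $mS'(0)=2G_0\sqrt m\{Z_n+o_p(1)\}$, and Taylor's theorem gives (5).

*The minimiser.* Suppose that a random function $S^\circ$ satisfies (5), that $\theta_n\to_p0$, and that

$$S^\circ(\theta_n)\le S^\circ\{-Z_n/(2\sqrt m)\}+o_p(1/m). \tag{16}$$

With $t_n=\sqrt m\,\theta_n$, expansion (5) gives $(t_n+Z_n/2)^2\le o_p(1)(1+t_n^2)$. Hence $t_n=O_p(1)$, and then $t_n=-Z_n/2+o_p(1)$. Taking $S^\circ=S$ and $\theta_n=\widehat d-d_0$ proves Theorem 3. ∎

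### A.6 Proof of Lemma 7

Define the entire functions

$$g_j(b)=n^b\sum_{t=1}^n\pi_{t-1}(b)z_j^t,\qquad j=1,\dots,m.$$

The sequence $\pi_{t-1}(-k)$ is a polynomial in $t$ of degree $k-1$. So $\mathcal T(d)$ is the real span of $g(d-1),\dots,g(d-p-1)$.

Take $x=(\sqrt{2\pi n},0,\dots,0)^\top$ in Lemma 1. Then $W^x(b)=(n\bar\lambda)^{-b}g(b)$, $Fx=z$ and $V^x(s)=(1+\bar\lambda s)^{-n}$. The beta integral gives

$$\int_0^\infty s^{\operatorname{Re}b}(1+\bar\lambda s)^{-n}ds\le C(n\bar\lambda)^{-\operatorname{Re}b-1}.$$

Hence, uniformly in $j\le m$ and in $b$ in compact subsets of $\{\operatorname{Re}b>-1\}$,

$$g_j(b)=z_j\{n(1-z_j)\}^b+O(|\sin\pi b|/j). \tag{17}$$

#### A.6.1 Part (a)

Restrict all vectors to $J=J(\alpha,1)$. Write $d_0+\theta=k+b$, with $k$ an integer and $|b|\le1/2$. By (17), $W^x(b)=z\{1+b\chi(b)\}$, where

$$\chi(b)=(\zeta^b-1)/b+O(m^{-1/2})$$

uniformly, and $\chi(0)=\log\zeta$. By Lemma 1(a) there is a fixed $M$ such that, for all $|\theta|\le K$, both $\mathcal T(d_0+\theta)$ and $\mathcal L_{2K+1}$ are contained in

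$$\mathcal B(b)=\operatorname{span}\{z\zeta^l,\ z\zeta^l\chi(b):|l|\le M\}.$$

By (3), these spanning vectors differ uniformly by $o(1)$ from the values at $x=j/m$ of the functions

$$(-iex)^l,\qquad(-iex)^l\,\frac{(-iex)^b-1}{b}.$$

The last ratio is read as $\log(-iex)$ when $b=0$. The functions are jointly continuous in $(x,b)\in[\alpha,1]\times[-1/2,1/2]$, and are linearly independent for each $b$. The Gram matrix of the spanning vectors, divided by $m$, therefore has a uniformly bounded inverse.

By Lemma 2(c), the inner products of these vectors with $\zeta^\theta w$ are uniformly $o_p(m)$. So the projection of $\zeta^\theta w$ onto $\mathcal B(b)$ has squared norm $o_p(m)$, uniformly. By (9), applied with $k=0$ there,

$$\{m\widetilde S(\theta)\}^{1/2}\ge\operatorname{dist}\{\zeta^\theta w,\mathcal B(b)\}-O_p(1)=\|\zeta^\theta w\|_J-o_p(\sqrt m).$$

A further application of Lemma 2(c) proves (a). ∎

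#### A.6.2 Part (b)

For $k=1,\dots,p+1$, put $b_k=d_0-k$ and $h_k(\theta)=g(b_k+\theta)$. If $b_k=-1$, put instead $h_k(\theta)=g(-1+\theta)/\theta$, which is entire because $g(-1)=0$. For real $\theta$ let

$$v_k(\theta)=h_k(\theta)/\|h_k(\theta)\|,\qquad\Omega(\theta)=[\operatorname{Re}\langle v_k(\theta),v_l(\theta)\rangle].$$

The real span of the $v_k(\theta)$ contains $\mathcal T(d_0+\theta)$, and equals it when $\theta\ne0$. We claim that, on a fixed neighbourhood of zero, these vectors are well defined and

$$\|\Omega(\theta)^{-1}\|\le C,\qquad\|v_k'(\theta)\|\le C\log m,\qquad\|v_k''(\theta)\|\le C\log^2m. \tag{18}$$

*Indices with $b_k<-1/2$.* Regard vectors as elements of $\ell^2$ by appending zeros. For $\phi\in L^2(0,1)$ set

$$(\Phi_n\phi)_j=\sum_tz_j^t\int_{(t-1)/n}^{t/n}\phi(x)\,dx,\qquad j\le m .$$

The maps $\Phi_n$ are contractions. They converge strongly to the map $\Phi\phi=(\int_0^1\phi(x)e^{2\pi ijx}dx)_{j\ge1}$, as is seen by testing on trigonometric polynomials.

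We have $g(b)=\Phi_n\phi_{n,b}$ with $\phi_{n,b}(x)=n^{b+1}\pi_{\lceil nx\rceil-1}(b)$. Recall that $\pi_t(b)\sim t^{-b-1}/\Gamma(-b)$, and that $|\pi_t(b)|\le C(t+1)^{-\operatorname{Re}b-1}$ locally uniformly in $b$. By dominated convergence, $\phi_{n,b}\to x^{-b-1}/\Gamma(-b)$ in $L^2(0,1)$ when $\operatorname{Re}b<-1/2$, with locally bounded norms. By Vitali's theorem, $h_k$ converges in $\ell^2$, uniformly on a complex neighbourhood of zero.

The limit at $\theta=0$ is a non-zero real multiple of $\Phi x^{-b_k-1}$, or of $\Phi\log x$ if $b_k=-1$. A real function annihilated by $\Phi$ is constant, so these limits are linearly independent over $\mathbb R$. In particular they are non-zero, and $v_k'$ and $v_k''$ are bounded near zero.

*Indices with $b_k\ge-1/2$.* For real $b$ near $b_k$, (17) gives $\|g(b)\|^2\asymp\sum_{j\le m}j^{2b}$. It also gives $\|g(b')\|\le C\|g(b)\|$ for complex $b'$ with $|b'-b|\le1/\log m$. Cauchy's estimates yield the derivative bounds in (18).

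*The Gram matrix.* Let $\theta_n\to0$, and distinguish three groups of indices.

1. If $b_k<-1/2$, the vectors $v_k(\theta_n)$ converge in $\ell^2$ to linearly independent limits.
2. If $b_k>-1/2$, then by (17) the step functions $\sqrt m\,v_{k,\lceil mx\rceil}(\theta_n)$ converge in $L^2(0,1)$ to non-zero multiples of $x^{b_k}$. These limits are also linearly independent.
3. If $b_k=-1/2$, put $b=b_k+\theta_n$. Both $\sum_{j\le m}j^{2b}$ and $m^{-2b-1}\sum_{j\le m}j^{2b}$ tend to infinity. By (17), the mass of the unit vector $v_k(\theta_n)$ on $\{j\le j_0\}\cup\{j>\alpha m\}$ then tends to zero, for any fixed $j_0$ and $\alpha>0$.

Up to an arbitrarily small error, the first group is carried by $\{j\le j_0\}$ and the second by $\{j>\alpha m\}$. The three groups are therefore asymptotically orthogonal, and $\Omega(\theta_n)$ converges to a nonsingular block diagonal matrix. This holds for every sequence $\theta_n\to0$. If the first bound in (18) failed on every fixed neighbourhood, we could extract a sequence contradicting it. So (18) is proved.

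*The function $D$.* Choose $\delta\le1/16$ such that (18) holds on $[-\delta,\delta]$. Put

$$a_k(\theta)=\operatorname{Re}\langle W(\theta),v_k(\theta)\rangle,\qquad D(\theta)=a(\theta)^\top\Omega(\theta)^{-1}a(\theta).$$

Then $D(\theta)$ is the squared norm of the projection of $W(\theta)$ onto the real span of the $v_k(\theta)$. This gives the stated relation between $\widetilde S$ and $S-D/m$.

On $[-\delta,\delta]$ the coordinates of $\zeta^\theta$, and of its first two derivatives, are $O(m^{2\delta})$. By Lemma 2(a) and (18), the function $\langle\zeta^\theta w,v_k(\theta)\rangle$ and its first two derivatives have root mean square $O(m^{2\delta}\log^2m)$. Integrating in $\theta$ shows that the function and its first derivative are uniformly $O_p(m^{3\delta})$. The same holds for $\langle r(\theta),v_k(\theta)\rangle$, by (18) and by (15) with $2\delta$ in place of $\delta$. Hence

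$$\sup_{|\theta|\le\delta}|D'(\theta)|=O_p(m^{6\delta}\log m)=o_p(\sqrt m).\qquad∎$$

### A.7 Proof of Theorem 4

We have $\widetilde S(0)\le S(0)\to_pG_0$. Consistency follows from Lemma 7(a) and the covering argument in the proof of Proposition 1.

Let $S^\circ=S-D/m$. By Lemmas 6 and 7(b), $S^\circ$ satisfies (5). It is continuous on $[-\delta,\delta]$ and agrees with $\widetilde S$ except possibly at zero. Shrinking $\delta$ if necessary so that $[d_0-\delta,d_0+\delta]\subset\mathbb D$, we obtain

$$\inf_{d\in\mathbb D}\widetilde S(d-d_0)\le S^\circ(\theta)\qquad\text{for every }|\theta|\le\delta .$$

Put $\theta_n=\widetilde d-d_0$. The infimum on the left is $O_p(1)$, so the definition of $\widetilde d$ gives, with probability tending to one,

$$S^\circ(\theta_n)\le\widetilde S(\theta_n)\le S^\circ\{-Z_n/(2\sqrt m)\}+o_p(1/m).$$

This is (16), and therefore $\sqrt m\,\theta_n=-Z_n/2+o_p(1)$. ∎
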